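\documentclass[10pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathrsfs}
\usepackage[round]{natbib}
\usepackage[english]{babel}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctr}{c_{\mathrm{tr}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Trace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the moment bounds for dissipative semimartingales with heavy jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an It\^o semimartingale whose large jumps have a bounded $p$-th moment and whose drift points inwards with strength at least $\beta|X|^\kappa$, $\kappa\geq-1$. Kulik and Pavlyukevich proved, under natural boundedness assumptions, that the moments of $X$ of every order $q\in(0,p+\kappa-1)$ are bounded uniformly in time. We obtain their theorem from a single application of the It\^o formula to an explicit function of the position and of the time left until the observation. The same argument covers sub-linear, linear and super-linear drifts, including the critical case $\kappa=-1$ with its sharp constant. For $\kappa>1$ it also gives a bound that does not depend on the initial value.
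\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof of the moment bounds of \cite{KP21}. They concern an It\^o semimartingale in $\bR^n$,
\begin{equation}\label{e:X}
X_t=X_0+\int_0^t a_s\,\di s+M_t+\int_0^t\int_{\bR^n}\Big(z\,N(\di z,\di s)-h(z)\,K_s(\di z)\,\di s\Big),
\end{equation}
with a drift $a$, a continuous local martingale $M$, a jump measure $N$ with compensator $K_s(\di z)\,\di s$, and a cut-off function $h$. The standard example is a solution of a L\'evy driven SDE, possibly with random and time-dependent coefficients. No Markov property is required. In brief (see Section~\ref{s:ass} for the exact form), the assumptions are these:
\begin{itemize}
\item[(i)] the characteristics of $M$ and of the small jumps are bounded;
\item[(ii)] $\int_{|z|>1}|z|^pK_s(\di z)$ is bounded for some $p>0$;
\item[(iii)] $a_s\cdot X_s\leq-\beta|X_s|^{1+\kappa}$ outside a ball, for some $\kappa\geq-1$;
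\item[(iv)] $p+\kappa>1$, and $\beta$ is large enough if $\kappa=-1$.
\end{itemize}
The theorem says that for a fixed initial point $\sup_{t\geq0}\E|X_t|^q<\infty$ whenever $0<q<p+\kappa-1$. The threshold $p+\kappa-1$ is sharp, see \cite[Section~2.6]{KP21}.

Several special cases and analogues came earlier. \cite{SG03} studied the tails of one-dimensional equations with a super-linear drift and heavy-tailed noise. The moments of stationary laws are treated in \cite[Section~3.4]{Kulik17}, and time averages of moments of Markov processes in \cite{DFG09}. Outside the Markov setting, \cite{PR99} proved a discrete-time analogue for $\kappa=0$ and $p>2$, using a last-exit decomposition and Burkholder's inequality. For the full statement we know of no proof other than the original one. Recent applications, such as the numerical analysis in \cite{AKP25}, invoke it as a known result.

The proof in \cite{KP21} has several parts. A Lyapunov condition for $|x|^p$ is checked separately in three ranges of $p$. For $\kappa<1$, estimates up to the return to a ball are combined by a renewal induction. For $\kappa>1$ the large jumps are cut off, exponential martingale inequalities give return time estimates, and these are converted into tail bounds and integrated. Short times need a further argument.

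We replace all of this by one test function. Fix the observation time $t$. At the time $s=t-r$ we evaluate
\begin{equation}\label{e:f}
f_r(\rho)=\frac{\rho^q}{(1+\eps r\rho^{\kappa-1})^m}
\end{equation}
at $\rho\approx|X_s|$, with suitable $m>1$ and $\eps>0$. The denominator discounts those positions that the drift has time to remove before $t$. The discount weakens as $s$ approaches $t$, and the dissipation compensates for this. What is left is the effect of the large jumps, which is of the order $\sup_{\rho\geq1}\rho^{-p}f_r(\rho)$. For $\kappa\neq1$ and $q$ near the threshold this quantity behaves like
\[
r^{-\theta},\qquad \theta=\frac{q-p}{\kappa-1},
\]
as $r\to\infty$ if $\kappa<1$, and as $r\to0$ if $\kappa>1$. In both cases it is integrable in $r$ exactly when $q<p+\kappa-1$.

The general devices we use are known. Lyapunov functions that depend on the remaining time, with an integrable error, appear in kernel estimates for diffusions on finite time intervals; see \cite{KLR16} and the references there. For Fokker--Planck equations with weak confinement, bounds over all times are obtained in a related way, by splitting the generator and integrating a decay rate, see \cite{KMN21}. Splitting the jump integral at $|z|=\delta|x|$, as we do in Lemma~\ref{l:drift}, is taken from \cite[Section~3]{KP21}, who follow \cite{Kulik17}. Our contribution is the choice \eqref{e:f}, together with a drift inequality that is uniform enough to apply to it.

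Section~\ref{s:main} contains the assumptions and the statements. The main result, Theorem~\ref{t:main}, is proved in Section~\ref{s:proof}. In Section~\ref{s:compl} we prove the accompanying results of \cite{KP21} on the Lyapunov condition and on passage times, which the main proof no longer needs. Only standard stochastic calculus is used without proof.

\section{Setting and main results}\label{s:main}

\noindent\textbf{Notation.}
We work on a filtered probability space satisfying the usual conditions. For a stopping time $\sigma$, the symbols $\E_\sigma$ and $\P_\sigma$ refer to conditioning on $\rF_\sigma$. We write $|\cdot|$ for the Euclidean norm and for the operator norm. We fix a smooth function $x\mapsto\jb{x}$ on $\bR^n$ such that
\[
1\vee|x|\leq\jb{x}\leq2\vee|x|.
\]
In particular $\jb{x}=|x|$ for $|x|\geq2$. The letter $C$ denotes deterministic constants that may change from line to line. They never depend on $t$, $\sigma$ or $X_0$.

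\subsection{Setting and assumptions}\label{s:ass}

Let $p>0$, and let $X$ be a c\`adl\`ag It\^o semimartingale written in the form \eqref{e:X} with
\begin{equation}\label{e:h}
h(z)=z\quad\text{if }p\geq1,\qquad h(z)=z\,\bI_{|z|\leq1}\quad\text{if }p<1.
\end{equation}
The covariation matrix of $M$ is $\int_0^tB_s\,\di s$. By assumptions \textbf{A} we mean the following list, in which all constants are deterministic and all bounds hold a.s.\ for almost every $s\geq0$.

\medskip
\noindent\textbf{A}$_M$: $|B_s|\leq c_M$ and $\Tr B_s\leq\ctr$.

\smallskip
\noindent\textbf{A}$_\nu$: $\int_{|z|\leq1}|z|^2K_s(\di z)\leq c_\nu$ and $\int_{|z|>1}|z|^pK_s(\di z)\leq c_{\nu,p}$.

\smallskip
\noindent\textbf{A}$_{a,\mathrm{loc}}$: for each $R>0$ there is $C(R)$ such that $|a_s|\leq C(R)$ when $|X_s|\leq R$.

\smallskip
\noindent\textbf{A}$_{a,\kappa}$: for some $\kappa\geq-1$ and $\beta,R_0>0$, one has $a_s\cdot X_s\leq-\beta|X_s|^{1+\kappa}$ when $|X_s|\geq R_0$.

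\smallskip
\noindent\textbf{A}$_{\mathrm{balance}}$: $p+\kappa>1$. If $\kappa=-1$, so that $p>2$, then in addition $\int_{\bR^n}|z|^2K_s(\di z)\leq c_N$ with
\begin{equation}\label{e:crit}
\ctr+(p-2)c_M+(p-1)c_N<2\beta.
\end{equation}

\begin{rem}
These are the assumptions of \cite{KP21}. Their two conditions for $\kappa=-1$, namely $\ctr+c_N<2\beta$ and $p<2+(2\beta-\ctr-c_N)/(c_M+c_N)$, are together equivalent to \eqref{e:crit}.

The convention \eqref{e:h} is the one used in their proof of the Lyapunov condition. For $p<1$ one must not compensate the large jumps, even when their mean happens to be finite. Indeed, let $X$ be driven by the drift $-X_t$ and by compensated jumps of size $-(1+t)^4$ arriving at the rate $(1+t)^{-2}$. Then \textbf{A}$_\nu$ holds with $p=1/2$, but with probability $\ex^{-1}$ no jump occurs and $X_t\to\infty$.
\end{rem}

\subsection{Main results I: individual moment estimates}

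\begin{thm}\label{t:main}
Let assumptions \emph{\textbf{A}} hold and let $0<q<p+\kappa-1$. If $\kappa=1$, the value $q=p$ is also allowed. Then there is $C>0$ such that for every stopping time $\sigma$ and every $t\geq0$
\begin{equation}\label{e:main1}
\E_\sigma|X_t|^q\leq|X_\sigma|^q+C\quad\text{on }\{\sigma\leq t\}.
\end{equation}
If $\kappa>1$, then also
\begin{equation}\label{e:main2}
\E_\sigma|X_t|^q\leq C(t-\sigma)^{-q/(\kappa-1)}+C\quad\text{on }\{\sigma<t\}.
\end{equation}
\end{thm}

This contains the moment bounds of Theorems~2.8(ii), 2.11 and 2.12 in \cite{KP21}. Estimate \eqref{e:main2} also gives the rate at which the constant of their Theorem~2.11 may grow as $t-\sigma\to0$.

\subsection{Main results II: the Lyapunov condition and passage times}

Let $V\colon\bR^n\to[1,\infty)$ and $\gamma>0$, and put $V_t=V(X_t)$. As in \cite{KP21}, condition \textbf{L}$_{V,\gamma}$ means that $V_t$ is c\`adl\`ag and
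\[
\di V_t=a^V_t\,\di t+\di M^V_t,\qquad a^V_t\leq C_V-c_VV_t^\gamma,
\]
where $M^V$ is a local supermartingale and $C_V,c_V>0$. The next statement covers Theorems~2.5 and 2.8(i) of that paper.

\begin{thm}\label{t:L}
\begin{itemize}
\item[(i)] Under assumptions \emph{\textbf{A}}, condition \emph{\textbf{L}}$_{V,\gamma}$ holds with $\gamma=(p+\kappa-1)/p$ for every $C^2$-function $V\geq1$ that equals $|x|^p$ outside a ball.
\item[(ii)] Assume only \emph{\textbf{L}}$_{V,\gamma}$. Let $0<\gamma'<\gamma<1$ or $0<\gamma'\leq\gamma=1$. Then there is $C>0$ such that $\E_\sigma V_t^{\gamma'}\leq V_\sigma^{\gamma'}+C$ on $\{\sigma\leq t\}$, for every stopping time $\sigma$ and every $t\geq0$.
\end{itemize}
\end{thm}

For a finite stopping time $\sigma$ let $\tau_R^\sigma=\inf\{t\geq\sigma\colon|X_t|\leq R\}$.

\begin{thm}\label{t:PT}
Let assumptions \emph{\textbf{A}} hold.
\begin{itemize}
\item[(i)] If $\kappa<1$, then $\E_\sigma(\tau_R^\sigma-\sigma)^{p/(1-\kappa)}\leq C|X_\sigma|^p$ for all large $R$.
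\item[(ii)] If $\kappa=1$ and $0<c_*<p\beta$, then $\E_\sigma\ex^{c_*(\tau_R^\sigma-\sigma)}\leq|X_\sigma|^p+C$ for all large $R$.
\item[(iii)] If $\kappa>1$, then for each $q>0$ there is $C>0$ such that $\P_\sigma(\tau_R^\sigma-\sigma>CR^{1-\kappa})\leq CR^{-q}$ for all $R>0$.
\end{itemize}
\end{thm}

\begin{rem}
The constant in (i) is present in Corollary~4.4 of \cite{KP21}, but is omitted in their Theorem~2.8. It is needed, as the equation $\dot X=-\beta X^\kappa$ with a small $\beta$ and a large $X_0$ shows.
\end{rem}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Preamble: the It\^o formula and localization}

For $F\in C^2(\bR^n)$ with $|F|\leq C\jb{\cdot}^p$ put
\begin{align*}
\cL_sF(x)&=a_s\cdot\nabla F(x)+\frac12\Tr\big(B_s\nabla^2F(x)\big)+\int_{\bR^n}J(z)\,K_s(\di z),\\
J(z)&=F(x+z)-F(x)-h(z)\cdot\nabla F(x).
\end{align*}
The integral converges by \textbf{A}$_\nu$, since $|h(z)|\leq|z|^p$ for $|z|>1$. If $F\in C^{1,2}([0,t]\times\bR^n)$ obeys the same growth bound, then by the It\^o formula \citep{JS03} the process $F(s,X_s)$ has the drift $(\partial_s+\cL_s)F(s,X_s)$, and its remaining part is a local martingale.

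For a c\`adl\`ag adapted process $Z$ we write $\di Z_s\preceq b_s\,\di s$ if $Z-Z_0-\int_0^\cdot b_s\,\di s$ is a local martingale minus a non-decreasing process. Suppose that $Z\geq0$ and $\di Z_s\preceq g(s)\,\di s$ on $[0,t]$ with a deterministic $g\geq0$. Stopping along a localizing sequence and applying Fatou's lemma, we get
\begin{equation}\label{e:fatou}
\E_\sigma Z_t\leq Z_\sigma+\int_0^tg(s)\,\di s\quad\text{on }\{\sigma\leq t\}.
\end{equation}

\subsection{The drift of a radial function}

\begin{lem}\label{l:drift}
Let assumptions \emph{\textbf{A}} hold and let $\Lambda\geq1$. There are $c,C>0$ with the following property. Suppose that $w>0$ and $f\in C^2([1,\infty))$ satisfy, for all $\rho\geq1$,
\begin{equation}\label{e:class}
f\geq0,\qquad f'>0,\qquad f+\rho f'\leq w\rho^p,\qquad|\rho f''|\leq\Lambda f',
\end{equation}
and also $\rho f''\leq(p-1)f'$ if $\kappa=-1$. Then $F(x)=f(\jb{x})$ satisfies
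\begin{equation}\label{e:drift}
\cL_sF(X_s)\leq Cw-c\jb{X_s}^\kappa f'(\jb{X_s}).
\end{equation}
The constants do not depend on $f$ or $w$. If $\kappa>-1$, any $c\in(0,\beta)$ can be taken.
\end{lem}

\begin{proof}
Put $\lambda=\Lambda$ if $\kappa>-1$, and $\lambda=p-1$ if $\kappa=-1$. Then $\lambda\geq1$ and $\rho f''\leq\lambda f'$. For $|y|\geq2$, the matrix $\nabla^2F(y)$ has the eigenvalue $f''(|y|)$ in the direction of $y$, and the eigenvalue $f'(|y|)/|y|$ in the orthogonal directions. Hence
\begin{equation}\label{e:hess}
\nabla^2F(y)\leq\frac{f'(|y|)}{|y|}\Big(\mathbf{I}_n+(\lambda-1)\frac{y\otimes y}{|y|^2}\Big)\leq\lambda\frac{f'(|y|)}{|y|}\mathbf{I}_n.
\end{equation}
We shall choose $\delta\in(0,1/2]$ and $R\geq R_0\vee(2/\delta)$ below. Write $x=X_s$, and suppose first that $\rho:=|x|\geq R$.

\smallskip
\noindent\textbf{1. The drift and the continuous martingale.} By \textbf{A}$_{a,\kappa}$, \textbf{A}$_M$ and \eqref{e:hess},
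\[
a_s\cdot\nabla F(x)+\frac12\Tr\big(B_s\nabla^2F(x)\big)\leq f'(\rho)\Big(-\beta\rho^\kappa+\frac{\ctr+(\lambda-1)c_M}{2\rho}\Big).
\]

\noindent\textbf{2. The jumps with $|z|\leq\delta\rho$.} By \eqref{e:class}, the logarithmic derivative of $v\mapsto f'(v)/v$ is at most $(\Lambda+1)/v$ in modulus. So for $|y-x|\leq\delta\rho$ we have $|y|\geq2$ and $f'(|y|)/|y|\leq(1-\delta)^{-\Lambda-1}f'(\rho)/\rho$. The Taylor formula and \eqref{e:hess} give
\[
J(z)\leq f'(\rho)\Big(\frac{\lambda|z|^2}{2(1-\delta)^{\Lambda+1}\rho}+|z-h(z)|\Big).
\]

\noindent\textbf{3. The jumps with $|z|>\delta\rho$.} Here $|z|>1$, so $h(z)=0$ if $p<1$. By \eqref{e:class},
\[
J(z)\leq w(\rho+|z|)^p+w\rho^{p-1}|h(z)|\leq C_\delta w|z|^p.
\]

Adding the three contributions, we obtain $\cL_sF(x)\leq C_\delta c_{\nu,p}w-(\beta-\eta)\rho^\kappa f'(\rho)$, where
\begin{align*}
\eta&=\frac{1}{2\rho^{1+\kappa}}\Big(\ctr+(\lambda-1)c_M+\frac{\lambda}{(1-\delta)^{\Lambda+1}}\int_{|z|\leq\rho}|z|^2K_s(\di z)\Big)\\
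&\quad+\frac1{\rho^\kappa}\int_{|z|\leq\rho}|z-h(z)|\,K_s(\di z).
\end{align*}
By \textbf{A}$_\nu$, the first integral is at most $c_\nu+c_{\nu,p}\rho^{(2-p)_+}$. The second one vanishes for $p\geq1$, and is at most $c_{\nu,p}\rho^{1-p}$ for $p<1$.

If $\kappa>-1$, take $\delta=1/2$. Then $\eta\leq C(\rho^{-1-\kappa}+\rho^{1-p-\kappa})$, which tends to $0$ as $\rho\to\infty$ by the balance condition. So for any $c\in(0,\beta)$ we have $\beta-\eta\geq c$ once $R$ is large. If $\kappa=-1$, then
\[
2\eta\leq\ctr+(p-2)c_M+(p-1)(1-\delta)^{-\Lambda-1}c_N,
\]
and by \eqref{e:crit} a small $\delta$ gives $\beta-\eta\geq c$ for some $c>0$. This proves \eqref{e:drift} for $|x|\geq R$.

Now let $|x|<R$. On the ball of radius $R+1$, the functions $F$, $\nabla F$ and $\nabla^2F$ are bounded by $Cw$, by \eqref{e:class}. Thus $J(z)\leq Cw|z|^2$ for $|z|\leq1$, while $J(z)\leq Cw|z|^p$ for $|z|>1$ because $0\leq F\leq w\jb{\cdot}^p$. With \textbf{A}$_{a,\mathrm{loc}}$, \textbf{A}$_M$ and \textbf{A}$_\nu$ this yields $\cL_sF(x)\leq Cw$. Since also $\jb{x}^\kappa f'(\jb{x})\leq Cw$, inequality \eqref{e:drift} follows after enlarging $C$.
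\end{proof}

\subsection{The test function}

We consider the following values of $q$, and choose $m$ accordingly:
\begin{equation}\label{e:m}
\begin{array}{lll}
\kappa<1: & 0<q<p+\kappa-1, & m=(p-q)/(1-\kappa);\\[2pt]
\kappa=1: & 0<q\leq p, & m=2;\\[2pt]
\kappa>1: & p\vee(\kappa-1)<q<p+\kappa-1,\quad & m=q/(\kappa-1).
\end{array}
\end{equation}
In each case $m>1$. The next lemma is pure calculus, and primes denote derivatives in $\rho$.

\begin{lem}\label{l:test}
Let $p,c>0$, let $q$ and $m$ be as in \eqref{e:m}, and define $f_r$ by \eqref{e:f} with $\eps=cq/m$. There is a continuous integrable function $w\colon(0,\infty)\to(0,\infty)$ such that for all $r>0$ and $\rho\geq1$
\begin{itemize}
\item[(a)] $f_r'>0$ and $-\partial_rf_r\leq c\rho^\kappa f_r'$;
\item[(b)] $-1-|\kappa-1|\leq\rho f_r''/f_r'\leq(p\vee q)-1$;
\item[(c)] $f_r+\rho f_r'\leq w(r)\rho^p$.
\end{itemize}
\end{lem}

\begin{proof}
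Put $u=\eps r\rho^{\kappa-1}$ and $\ell=q+m(1-\kappa)$. In the three cases of \eqref{e:m}, $\ell$ equals $p$, $q$ and $0$, respectively. Differentiation gives
\[
\alpha:=\frac{\rho f_r'}{f_r}=\frac{q+\ell u}{1+u}\in(0,p\vee q],\qquad
-\frac{\partial_rf_r}{f_r}=c\rho^{\kappa-1}\frac{q}{1+u}\leq c\rho^{\kappa-1}\alpha,
\]
which proves (a). Next, $\rho f_r''/f_r'=\alpha-1+\rho\alpha'/\alpha$, and
\[
\frac{\rho\alpha'}{\alpha}=(\kappa-1)\Big(\frac{\ell u}{q+\ell u}-\frac{u}{1+u}\Big)\in\big[-|\kappa-1|,0\big],
\]
because the bracket lies in $[-1,1]$ and has the sign of $\ell-q=m(1-\kappa)$. This proves (b).

As $\alpha\leq p\vee q$, for (c) it suffices to bound $\rho^{-p}f_r(\rho)$. If $\kappa<1$, it equals $(\rho^{1-\kappa}+\eps r)^{-m}\leq(1+\eps r)^{-m}$, and the last bound is also valid for $\kappa=1$. If $\kappa>1$, put $\theta=(q-p)/(\kappa-1)\in(0,1)$. From $(1+u)^{-m}\leq u^{-\theta}\wedge u^{-m}$ we get
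\[
\rho^{-p}f_r(\rho)\leq(\eps r)^{-\theta}\wedge(\eps r)^{-m}.
\]
Both bounds are integrable over $r\in(0,\infty)$, since $\theta<1<m$.
\end{proof}

\subsection{Completion of the proof}

By the Jensen inequality and the subadditivity of $v\mapsto v^{q'/q}$, the estimates \eqref{e:main1} and \eqref{e:main2} for an exponent $q$ imply those for every $q'\in(0,q)$. We may therefore assume that $q$ is as in \eqref{e:m}.

Take $c$ and $C$ from Lemma~\ref{l:drift} with $\Lambda=1+|\kappa-1|+p+q$. For this $c$, take $f_r$ and $w$ from Lemma~\ref{l:test}. By (a)--(c), Lemma~\ref{l:drift} applies to each $f_r$ with the constant $w(r)$; note that $p\vee q=p$ when $\kappa=-1$. Fix $T>t$ and let
\[
Z_s=f_{T-s}(\jb{X_s}),\qquad0\leq s\leq t.
\]
By the It\^o formula, \eqref{e:drift} and (a), with $r=T-s$ and $\rho=\jb{X_s}$,
\[
\di Z_s\preceq\Big(-\partial_rf_r(\rho)-c\rho^\kappa f_r'(\rho)+Cw(r)\Big)\di s\preceq Cw(T-s)\,\di s.
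\]
Apply \eqref{e:fatou} and let $T\searrow t$. Since $f_r(\rho)\nearrow\rho^q$ as $r\searrow0$, monotone convergence gives
\begin{equation}\label{e:key}
\E_\sigma\jb{X_t}^q\leq f_{t-\sigma}(\jb{X_\sigma})+C\int_0^\infty w(r)\,\di r\quad\text{on }\{\sigma\leq t\}.
\end{equation}
Now \eqref{e:main1} follows from $f_r(\jb{x})\leq\jb{x}^q\leq|x|^q+2^q$. For $\kappa>1$ we have
\[
f_r(\rho)=(\rho^{1-\kappa}+\eps r)^{-q/(\kappa-1)}\leq(\eps r)^{-q/(\kappa-1)},
\]
which gives \eqref{e:main2}. \hfill$\square$

\section{Proofs of Theorems \ref{t:L} and \ref{t:PT}}\label{s:compl}

We need two more standard facts. First, if $F$, $\nabla F$ and $\nabla^2F$ are bounded, then by \textbf{A}$_M$ and \textbf{A}$_\nu$
\begin{equation}\label{e:bdd}
|\cL_sF-a_s\cdot\nabla F|\leq C\big(\|F\|_\infty+\|\nabla F\|_\infty+\|\nabla^2F\|_\infty\big).
\end{equation}
Second, by the Doob--Meyer decomposition, \textbf{L}$_{V,\gamma}$ implies $\di V_s\preceq(C_V-c_VV_s^\gamma)\,\di s$. Let $G\in C^{1,2}$ be non-decreasing and concave in its second argument. Then the second order term and the jump corrections in the It\^o formula for $G(s,V_s)$ are non-positive, so that
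\begin{equation}\label{e:concave}
\di G(s,V_s)\preceq\Big(\partial_sG+(C_V-c_VV_s^\gamma)\,\partial_vG\Big)(s,V_s)\,\di s.
\end{equation}

\subsection{Proof of Theorem \ref{t:L}}

(i) Lemma~\ref{l:drift} with $f(\rho)=\rho^p$ and $w=\Lambda=1+p$ gives \textbf{L}$_{V,\gamma}$ for $V=\jb{\cdot}^p$, with $c_V=pc$. Any other $V$ in the statement differs from this one by a compactly supported $C^2$-function. By \eqref{e:bdd} and \textbf{A}$_{a,\mathrm{loc}}$, this affects only $C_V$.

\smallskip
\noindent(ii) Use Lemma~\ref{l:test} with $(1,\gamma,\gamma',c_V)$ in place of $(p,\kappa,q,c)$. Then $f_r$ is concave by (b), and $0<f_r'\leq w(r)$ by (a) and (c). For $T>t$, \eqref{e:concave} and (a) give
\[
\di f_{T-s}(V_s)\preceq C_Vw(T-s)\,\di s\quad\text{on }[0,t].
\]
We conclude as in \eqref{e:key}. \hfill$\square$

\subsection{Proof of Theorem \ref{t:PT}}

The shifted process $X_{\sigma+\cdot}$ satisfies \textbf{A} with the same constants. So we take $\sigma=0$ and write $\tau=\tau_R^0$.

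\smallskip
\noindent\textbf{The case $\kappa\leq1$.} Here we use the known argument of \cite{DFG09}, as do \cite{KP21}. Let $V=\jb{\cdot}^p$ and $\gamma=(p+\kappa-1)/p\leq1$, and fix $c_*\in(0,c_V)$. For $\kappa=1$, the last sentence of Lemma~\ref{l:drift} shows that any $c_*\in(0,p\beta)$ is admissible. Let $R\geq2$ be so large that $C_V-c_Vv^\gamma\leq-c_*v^\gamma$ for $v\geq R^p$. Put
\[
G(s,v)=\begin{cases}\big(v^{1-\gamma}+(1-\gamma)c_*s\big)^{1/(1-\gamma)},&\gamma<1,\\ v\,\ex^{c_*s},&\gamma=1.\end{cases}
\]
The derivative $\partial_vG=(G/v)^\gamma$ is positive and non-increasing in $v$, and $\partial_sG=c_*v^\gamma\partial_vG$. Hence \eqref{e:concave} gives $\di G(s\wedge\tau,V_{s\wedge\tau})\preceq0$. By \eqref{e:fatou}, the bound $V\geq1$ and monotone convergence,
\[
\E_0G(\tau,1)\leq\jb{X_0}^p.
\]
For $\gamma=1$ this yields (ii). For $\gamma<1$ it yields (i), because $1/(1-\gamma)=p/(1-\kappa)$, and $\jb{X_0}=|X_0|$ unless $\tau=0$.

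\smallskip
\noindent\textbf{The case $\kappa>1$.} Put $k=\kappa-1$, and for $R\geq R_0\vee1$ let
\[
F(x)=\exp\big(-k\ln R\cdot\jb{2x/R}^{-k}\big)\in[R^{-k},1].
\]
The first two derivatives of $\jb{\cdot}^{-k}$ are bounded, and so is $R^{-1}\ln R$. Therefore the right hand side of \eqref{e:bdd} is at most $C\leq CR^kF$, with $C$ independent of $R$. For $|x|\geq R$ we have
\[
\nabla F(x)=k^2(R/2)^k\ln R\cdot F(x)\,|x|^{-1-\kappa}x.
\]
Put $b=\beta k^22^{-k-1}$ and $\mu=bR^k\ln R$. By \textbf{A}$_{a,\kappa}$ there is $R_1$ such that for $R\geq R_1$ and $s<\tau$
\[
\cL_sF(X_s)\leq(C-2b\ln R)R^kF(X_s)\leq-\mu F(X_s).
\]
Applying \eqref{e:fatou} to $\ex^{\mu(s\wedge\tau)}F(X_{s\wedge\tau})$ and letting $t\to\infty$, we get $\E_0\ex^{\mu\tau}\leq R^k$. With $D=(k+q)/b$, the Markov inequality gives
\[
\P_0(\tau>DR^{-k})\leq R^{k-bD}=R^{-q},\qquad R\geq R_1.
\]
Thus (iii) holds for all $R>0$ with $C=1\vee D\vee R_1^q$. \hfill$\square$

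\end{document}
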